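# Flavour coupling opens the whole $\delta$–$\theta_{23}$ plane in $SO(10)$-inspired leptogenesis

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical scans of $SO(10)$-inspired leptogenesis indicate that a Dirac phase in the range favoured by oscillation data requires a lightest neutrino mass $m_1\gtrsim10$ meV, and that the $0\nu\beta\beta$ effective mass $m_{ee}$ is bounded from below. They also indicate that flavour coupling modifies these predictions only slightly. We show analytically that flavour coupling removes both. For every $\theta_{23}\in[38^\circ,52^\circ]$ and every $\delta$, we prove that there is a model reproducing the observed baryon asymmetry with $1.8\,{\rm meV}<m_1<8.7\,{\rm meV}$. These models have a strongly hierarchical heavy spectrum and left-handed mixing angles below the CKM ones. Their asymmetry is produced in the tauon flavour, where it is later erased, and only the part transferred to the muon flavour by spectator processes survives. We give an explicit solution at the current best fit, with $m_1=6.6$ meV, and another with $m_{ee}=0$ exactly. The price is a cancellation in one entry of the seesaw formula, of about one part in 11–14 in these two examples.

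## 1 Introduction

In $SO(10)$-inspired leptogenesis (SO10INLEP) the neutrino Dirac mass matrix resembles the up-quark one. The right-handed (RH) neutrinos are then strongly hierarchical. The asymmetry has to be produced by the next-to-lightest one, $N_2$, and has to escape the washout of the lightest one, $N_1$ [1, 2]. These requirements constrain the low energy neutrino parameters, as has been studied both numerically and analytically [2, 3].

Di Bari and Hu [4] added flavour coupling from spectator processes to this analysis (see also [5]). Their scan found new muon-dominated solutions, and could reach essentially all allowed values of $\delta$ and $\theta_{23}$ for $m_1$ below 30 meV. Well below 10 meV, however, it left the earlier constraints in place. In particular, the $1\sigma$ range of $\delta$ was reached only for $m_1\gtrsim10$ meV, and a lower bound on $m_{ee}$ persisted. The same authors have since relaxed the constraints by allowing arbitrary left-handed mixing in the Dirac matrix [6]. Here we keep the original, CKM-like condition and establish the following.

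**Result.** *Fix the parameters in Eq. (1) and assume the kinetic equations of Section 3. For every $\theta_{23}\in[38^\circ,52^\circ]$ and every $\delta$ there is a normally ordered seesaw model such that:*

1. *the Dirac masses are within 5% of $(m_{\rm up},5m_{\rm charm},m_{\rm top})$, the second not exceeding $5m_{\rm charm}$, and $\theta^L_{12}<6.6^\circ$, $\theta^L_{13},\theta^L_{23}<0.06^\circ$;*
2. *$M_1\in[2,30]\times10^6$ GeV, $M_2\in[1,3]\times10^{11}$ GeV and $M_3>10^{13}$ GeV;*
3. *$1.8\,{\rm meV}<m_1<8.7\,{\rm meV}$ and $m_{ee}<1$ meV;*
4. *$\eta_B=\eta_B^{\rm exp}$.*

The ranges of $\theta_{23}$ and $\delta$ are those scanned in [4]. The spectrum easily meets the hierarchy conditions $M_3>2M_2$ and $M_2>2M_1$ of [6].

Several ingredients are known.

- The mechanism is the *flavour swap* of Antusch, Di Bari, Jones and King [7].
- Di Bari and King [8] realised it in a specific Pati–Salam model, with mild fine-tuning. This is the closest earlier work. Their solution requires $\delta\simeq20^\circ$ and $\theta_{23}\simeq54^\circ$, which is now excluded.
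- Seesaw cancellations are known to enhance CP asymmetries [9].
- Our models lie near the two-zero texture $m_{\nu ee}=m_{\nu e\mu}=0$ [10]. That limit is associated with level crossings and compact heavy spectra [11, 12], and leptogenesis with exact two-zero textures was recently studied in [13]. We stay far enough from it that the spectrum remains hierarchical.

What is new is an explicit family of models covering the entire $\delta$–$\theta_{23}$ plane, a uniform lower bound on its asymmetry, and a solution with $m_{ee}=0$. No scan is used, and all numbers are evaluated directly from the formulae given.

In Section 2 we set up the models. In Section 3 we bound the solutions of the coupled kinetic equations. In Section 4 we prove the Result and give two benchmark solutions. Section 5 contains final remarks.

## 2 $SO(10)$-inspired leptogenesis

### 2.1 Seesaw mechanism and low energy neutrino data

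We follow the conventions of [4] and write $m\equiv m_DD_M^{-1}m_D^T=U\,{\rm diag}(\hat m_1,\hat m_2,\hat m_3)\,U^T$. Here $U$ is the standard mixing matrix without Majorana phases, and the $\hat m_i$ are complex, with moduli $m_i$. We use the same central values [14],

$$
\theta_{12}=33.68^\circ,\quad\theta_{13}=8.56^\circ,\quad m_{\rm sol}=8.65\ {\rm meV},\quad m_{\rm atm}=50.1\ {\rm meV},\tag{1}
$$

so that $R\equiv(m_2^2-m_1^2)/(m_3^2-m_1^2)$ must equal $R^{\rm exp}=0.02981$.

As in [4], we take $v=174$ GeV, $m_\star=1.08$ meV, $\eta_B=0.96\times10^{-2}N^{\rm f}_{B-L}$ and $\eta_B^{\rm exp}=6.13\times10^{-10}$. The $SO(10)$-inspired conditions require the singular values of $m_D$ to be $(\alpha_1\times1\ {\rm MeV},\ \alpha_2\times400\ {\rm MeV},\ \alpha_3\times100\ {\rm GeV})$, with $\alpha_i={\cal O}(1)$ and $\alpha_2\le5$. They also require the angles of its left-handed mixing matrix $V_L$ not to exceed the CKM ones. We adopt the benchmark choice $(\alpha_1,\alpha_2,\alpha_3)=(1,5,1)$ of [4].

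### 2.2 Combining seesaw and $SO(10)$-inspired conditions

Let $V$ act only in the $e$–$\mu$ plane, with rows $(1,\omega)\cos\theta$ and $(-\omega^*,1)\cos\theta$, where $\tan\theta=|\omega|$. Suppose that

$$
\widetilde m\equiv VmV^T=\begin{pmatrix}n&0&p\\0&q&r\\p&r&d\end{pmatrix},\qquad y\equiv d-\frac{p^2}{n}-\frac{r^2}{q}=\frac{\det m}{nq}.\tag{2}
$$

Then $\widetilde m=AA^T$, with

$$
A=\begin{pmatrix}\sqrt n&0&0\\0&\sqrt q&0\\p/\sqrt n&r/\sqrt q&\sqrt y\end{pmatrix}.
$$

We define the model by

$$
m_D=V^\dagger A\,D_M^{1/2},\qquad M_1=\frac{(1\ {\rm MeV})^2}{|n|},\quad M_2=\frac{(2\ {\rm GeV})^2}{|q|},\quad M_3=\frac{(100\ {\rm GeV})^2}{|y|}.\tag{3}
$$

It reproduces $m$ exactly. This triangular form is the one underlying the hierarchical solution of [3, 11]. We verify the $SO(10)$-inspired conditions in Section 4.2.

### 2.3 Decay parameters and CP asymmetries

Let $\perp$ denote the $e$–$\mu$ combination coupled to $N_2$. The decay parameters $K_{I\alpha}=|m_{D\alpha I}|^2/(M_Im_\star)$ are

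$$
K_{1e}=\frac{|n|\cos^2\theta}{m_\star},\quad K_{1\mu}=\frac{|n|\sin^2\theta}{m_\star},\quad K_{1\tau}=\frac{|p|^2}{|n|m_\star},\quad K_{2\perp}=\frac{|q|}{m_\star},\quad K_{2\tau}=\frac{|r|^2}{|q|m_\star}.\tag{4}
$$

As in [4], we neglect loops of the very light $N_1$. Since $N_3$ couples only to the tauon doublet, the standard hierarchical expression [15] gives $\varepsilon_{2e}=\varepsilon_{2\mu}=0$ and

$$
\varepsilon_{2\tau}=\varepsilon_0\,K_{2\tau}\,\frac{m_\star|y|}{h}\,\sin\Phi,\qquad \varepsilon_0=\frac{3\,(2\ {\rm GeV})^2}{16\pi v^2}=7.885\times10^{-6},\tag{5}
$$

where $h=|q|^2+|r|^2$ and $\Phi=\arg(yq/r^2)$.

A small $|n|$ has three effects. It enhances $|y|\simeq|p^2/n|$, and with it $\varepsilon_{2\tau}$. It makes $N_1$ erase the tauon asymmetry. It also switches off the $N_1$ washout in the other two flavours. Without flavour coupling nothing would survive, but with it a fixed fraction of an enhanced asymmetry does.

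## 3 Including flavour coupling

### 3.1 The coupling matrices

The washout of $\Delta_\alpha=B/3-L_\alpha$ is driven by $-2(\mu_{\ell_\alpha}+\mu_H)\equiv\sum_\beta C_{\alpha\beta}\Delta_\beta$, in units where $T^2/6=1$. Chemical equilibrium [16] gives[^1]

$$
C^{(2)}=\frac1{589}\begin{pmatrix}585&52\\52&502\end{pmatrix},\qquad
C^{(3)}=\begin{pmatrix}339/358&6/179&6/179\\6/179&422/537&64/537\\6/179&64/537&422/537\end{pmatrix},\tag{6}
$$

in the bases $(\perp,\tau)$ and $(e,\mu,\tau)$. The matrices quoted in [4] give more weight to the Higgs asymmetry and lead to a larger transfer. We work with Eq. (6), and check in Section 4.3 that the Result holds for both choices.

[^1]: With the sphalerons and the $t,b,c,\tau$ Yukawa interactions in equilibrium, the electroweak sphaleron and hypercharge conditions read $43B/3+4\mu_H=6(\Delta_e+\Delta_\mu)+4\Delta_\tau$ and $41B/3+86\mu_H=-4\Delta_\tau$. Adding $s$ and $\mu$, they read $41B/3+8\mu_H=6\Delta_e+4(\Delta_\mu+\Delta_\tau)$ and $37B/3+112\mu_H=-4(\Delta_\mu+\Delta_\tau)$. The driving term is $\frac23(\Delta_\alpha-B/3-4\mu_H)$ if the Yukawa interaction of flavour $\alpha$ is in equilibrium, and $\Delta_\alpha-B/3-2\mu_H$ otherwise.

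### 3.2 Production at $T\sim M_2$

Let $z=M_2/T$, and let ${\cal K}_n$ be the modified Bessel functions. Define $w=z^3{\cal K}_1(z)/4$ and $F(z)=\int_z^\infty w$. In the strong washout regime the source is $-dN^{\rm eq}_{N_2}/dz=2w/z$ [17].

We write $N_{\Delta_\tau}=\varepsilon_{2\tau}u_\tau$ and $N_{\Delta_\perp}=-\varepsilon_{2\tau}u_\perp$. The two-flavour equations [7], with $C=C^{(2)}$, become

$$
\begin{aligned}
u_\tau'&=\frac{2w}{z}-(K_{2\tau}w+X)\,(C_{\tau\tau}u_\tau-C_{\tau\perp}u_\perp),\\
u_\perp'&=K_{2\perp}w\,(C_{\perp\tau}u_\tau-C_{\perp\perp}u_\perp).
\end{aligned}\tag{7}
$$

The asymmetries vanish at some initial $z_{\rm in}\le2$.

The term $X$ is absent in [4]. It is the $\Delta L=2$ washout of the tauon flavour, which we keep because $|y|$ is large. Its standard form is [17]

$$
X=\frac{x_0}{z^2},\qquad x_0=0.186\,\frac{M_2}{10^{10}\ {\rm GeV}}\left(\frac{m_X}{\rm eV}\right)^2 .\tag{8}
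$$

For $m_X$ we take the larger of $|y|$ and $|y+r^2/q|$, the $\tau\tau$ entries of the dimension-five operator above and below $M_2$.

For $X=0$, diagonalising Eq. (7) gives

$$
u_\perp^{\rm f}=C_{\perp\tau}K_{2\perp}\,\frac{\kappa(\lambda_-)-\kappa(\lambda_+)}{\lambda_+-\lambda_-}.\tag{9}
$$

Here $\kappa$ is the usual efficiency factor and $\lambda_\pm$ are the eigenvalues of ${\rm diag}(K_{2\perp},K_{2\tau})\,C$.[^2]

[^2]: In the production formula as printed in [4], $\kappa$ is evaluated at $K_{2\perp}$ and $K_{2\tau}$ rather than at $\lambda_\pm$. The transfer then vanishes for $K_{2\perp}=K_{2\tau}$, which is close to the regime of interest here.

We now derive a lower bound valid for $X\neq0$. Set $k=C_{\perp\perp}K_{2\perp}$, $\lambda=C_{\tau\tau}K_{2\tau}$ and $b=C_{\tau\tau}x_0$, and assume

$$
12.59\le K_{2\perp}\le34.1,\qquad K_{2\tau}\ge6.85,\qquad\sqrt{K_{2\perp}K_{2\tau}}\le29.65,\qquad b\le2.6 .\tag{10}
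$$

The source and the off-diagonal coefficients in Eq. (7) are positive, so $u_\tau,u_\perp\ge0$. The diagonal entries of $C$ exceed the off-diagonal ones, so neither function exceeds the integrated source, which is at most 1.

Dropping the positive $C_{\tau\perp}$ term and integrating both equations gives

$$
u_\perp^{\rm f}\ge C_{\perp\tau}K_{2\perp}\int_2^\infty\! dz\,w(z)\,e^{-kF(z)}\int_2^z\! dz'\,\frac{2w(z')}{z'}\,e^{-\lambda[F(z')-F(z)]-b(1/z'-1/z)}\equiv\frac{C_{\perp\tau}\,I}{C_{\perp\perp}C_{\tau\tau}K_{2\tau}}.\tag{11}
$$

Regard $F(z)$ and $F(z')-F(z)$ as independent exponential random variables with rates $k$ and $\lambda$. Then $I$ is the expectation of $(2/z')\,e^{-b(1/z'-1/z)}$, counted as zero when $F(z')>F(2)$.

The tail $P(G)={\rm Prob}[F(z')>G]$ solves $P''+(k+\lambda)P'+k\lambda P=0$, with $P(0)=1$ and $P'(0)=0$. Put $\Lambda=\sqrt{k\lambda}\le27.3$. Since $k+\lambda\ge2\Lambda$ and $P'\le0$, we have $(d/dG+\Lambda)^2P\ge0$. Hence

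$$
P(G)\ge(1+\Lambda G)\,e^{-\Lambda G}.\tag{12}
$$

An integration by parts gives $z^3{\cal K}_2+z^2{\cal K}_2\le4F\le z^3{\cal K}_2+z^2{\cal K}_3$. In particular $F(2)\ge0.76$ and $F(13)\le5.42\times10^{-4}$.

We discard the two events $F(z')>F(2)$ and $z>13$. Since $12.5\le k\le33.9$ and $\lambda\ge5.83$, their total probability is at most

$$
\frac{12.5\,e^{-5.83\times0.76}}{12.5-5.83}+33.9\,F(13)<0.041 .
$$

Outside these events the quantity being averaged is at least $2f(z')$, where $f(z)=z^{-1}e^{-2.6(1/z-1/13)}$. This function has a single maximum, at $z=2.6$, and $f(2)>f(7)$. On $[2,13]$ it therefore lies above the decreasing step function defined by the last row of this table.

| $z$ | 7 | 8 | 9 | 10 |
|---|---|---|---|---|
| $F(z)\le$ | 0.0571 | 0.0277 | 0.0131 | 0.0061 |
| ${\rm Prob}[z'\le z]\ge$, from Eq. (12) | 0.538 | 0.824 | 0.949 | 0.987 |
| $f(z)\ge$ | 0.1203 | 0.1103 | 0.1016 | 0.0941 |

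Summing the steps and subtracting the discarded events,

$$
\frac I2\ge0.0100(0.538)+0.0087(0.824)+0.0075(0.949)+0.0941(0.987)-0.1203(0.041)>0.1075 .
$$

Under the conditions (10) we have thus shown that

$$
K_{2\tau}\,u_\perp^{\rm f}\ge0.1042\times0.215 .\tag{13}
$$

### 3.3 Washout at $T\sim M_1$

This stage starts from $N_{\Delta_\mu}=\cos^2\theta\,N_{\Delta_\perp}$ and $N_{\Delta_e}=\sin^2\theta\,N_{\Delta_\perp}$. It multiplies the vector of asymmetries by $\exp[-\frac{3\pi}8{\rm diag}(K_{1\alpha})\,C]$, where now $C=C^{(3)}$ [4, 7]. Consequently $N^{\rm f}_{B-L}=\sum_\alpha L_\alpha(3\pi/8)\,N_{\Delta_\alpha}$, where the survival factors obey

$$
\frac{dL_\alpha}{ds}=-\sum_\beta C_{\beta\alpha}K_{1\beta}L_\beta,\qquad L_\alpha(0)=1 .
$$

Assume

$$
K_{1e}\le0.41,\qquad K_{1\mu}\le0.0054,\qquad K_{1\tau}\ge480,\qquad\cos^2\theta\ge0.987 .\tag{14}
$$

For $\alpha=e,\mu$, define $l_\alpha=L_\alpha-(C_{\tau\alpha}/C_{\tau\tau})L_\tau$. The large rate $K_{1\tau}$ drops out of its equation:

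$$
\frac{dl_\alpha}{ds}=-\sum_{\beta=e,\mu}\hat C_{\beta\alpha}K_{1\beta}L_\beta,\qquad\hat C_{\beta\alpha}=C_{\beta\alpha}-\frac{C_{\beta\tau}C_{\tau\alpha}}{C_{\tau\tau}}>0 .
$$

As long as $0\le L_e,L_\mu\le1$, the equation for $L_\tau$ gives $-10^{-4}<L_\tau\le e^{-C_{\tau\tau}K_{1\tau}s}$. The $l_\alpha$ decrease, which keeps $L_e,L_\mu\le1$. For $s\le3\pi/8$ they also satisfy

$$
\begin{aligned}
l_\mu&\ge0.848-1.179\,(0.029\,K_{1e}+0.77\,K_{1\mu})>0.829,\\
l_e&\ge0.957-1.179\,(0.946\,K_{1e}+0.029\,K_{1\mu})>0.49 .
\end{aligned}
$$

Hence $L_e$ and $L_\mu$ stay in $(0,1]$ throughout. At the end $L_\tau<e^{-440}$, and a negative $L_\tau$ only reinforces the muonic contribution. Therefore

$$
N_{B-L}^{\rm f}=-\varepsilon_{2\tau}\,L\,u_\perp^{\rm f},\qquad L\ge0.818 .\tag{15}
$$

## 4 Successful leptogenesis solutions

### 4.1 A new family of solutions

Fix $\theta_{23}\in[38^\circ,52^\circ]$ and $\delta$. Take $\omega=xe^{-i\delta}$ with $x$ real, take $p>0$, and set $W=VU$. The first column of Eq. (2) is equivalent to

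$$
\hat m_i=\frac{n\,W_{1i}^*+p\,W_{3i}^*}{W_{1i}} .\tag{16}
$$

It is convenient to use the variables

$$
t=\tan\theta_{12}=0.66641,\qquad\gamma=s_{13}\cot\theta_{23}\in[0.1162,0.1906],\qquad x=\frac{\beta c_{13}}{c_{23}+\beta s_{13}s_{23}} .
$$

Direct substitution gives $W_{3i}/W_{1i}=Gg_i$, where

$$
g_1=\frac{t-\gamma e^{i\delta}}{1-\beta te^{-i\delta}},\qquad g_2=-\frac{1+t\gamma e^{i\delta}}{t+\beta e^{-i\delta}},\qquad g_3=\frac{\gamma^2\cot^2\theta_{13}}{\gamma+\beta}\,e^{i\delta}.\tag{17}
$$

Here $\cot^2\theta_{13}=44.137$, $G^2=Js_{23}^2/c_{13}^2$ and $J=(1+x^2)(1+\beta s_{13}\tan\theta_{23})^2$. Writing $n^*=pG\nu$, the masses are

$$
m_i=pG\,|g_i+\nu| .\tag{18}
$$

We choose

$$
\nu=\frac{m_{\rm atm}\,e^{i\psi}}{YG^2|g_3|},\qquad Y=1400\ {\rm meV}\times s_{23}^2,\tag{19}
$$

and fix $p$ from $m_3^2-m_1^2=m_{\rm atm}^2$. Two parameters remain, and we let them range over the rectangle $|\beta|\le0.07$, $0\le\psi\le4\pi$. On this rectangle

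$$
|x|\le0.114,\qquad0.973\le J\le1.041,\qquad|\nu|=\frac{m_{\rm atm}(\gamma+\beta)}{1400\ {\rm meV}\times Js_{23}^2c_{23}^2}\le0.041 .
$$

Both $|g_1|^2$ and $|g_2|^2$ are ratios of linear functions of $\cos\delta$, so their extrema occur at $\delta=0,\pi$. This gives

$$
0.454\le|g_1|\le0.899,\qquad1.185\le|g_2|\le1.890,\qquad|g_3|\ge3.2 .
$$

The ordering is therefore always normal.

Consider now the two edges $\beta=\pm0.07$.

- At $\beta=-0.07$ one has $|g_3|\ge4\times0.07\times44.137$. Hence $R\le(1.931/12.31)^2<0.025$.
- At $\beta=+0.07$ one has $|g_1|\le0.819$, $|g_2|\ge1.463$ and $|g_3|\le6.153$. Hence $R\ge(1.422^2-0.860^2)/6.194^2>0.033$.

So $R-R^{\rm exp}$ has opposite signs on these edges. If a continuous function on a rectangle has opposite signs on two opposite edges, its zero set contains a connected subset meeting the other two edges [18]. There is thus a connected set $Z$, running from $\psi=0$ to $\psi=4\pi$, on which all the oscillation parameters take the prescribed values.

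### 4.2 Light and heavy neutrino masses

All statements in this subsection refer to $Z$. Light masses and entries of $\widetilde m$ are given in meV.

**Light masses.** For $\beta\le0$ one has $|g_1|\le(t+\gamma)/(1-0.07t)$ and $|g_3|\ge44.137\gamma$. The worst case is the smallest $\gamma$, and gives $m_1/m_3\le0.1695$. For $\beta\ge0$ one has $|g_1|\le0.8571$ and $|g_2|\ge1.309$, so that $m_1/m_2\le0.7083$. In all cases $m_1/m_2\ge0.413/1.931$. It follows that

$$
1.89<m_1<8.7,\qquad8.85<m_2<12.27,\qquad50.1<m_3<50.85 .\tag{20}
$$

**The entries $n$ and $p$.** From Eqs. (18) and (19),

$$
|n|=\frac{m_2|\nu|}{|g_2+\nu|}\le0.44,\qquad\frac{p^2}{|n|}=\frac{Y\,m_3/m_{\rm atm}}{|1+\nu/g_3|}\in[0.987,1.029]\,Y .\tag{21}
$$

Since $p=m_2/(G|g_2+\nu|)$, one also has $p^2\ge19.7/s_{23}^2$, and hence $|n|\ge0.035$.

**Lower bound on $q$.** By Eq. (16), $\widetilde m$ is the sum of $n$ times a unitary matrix and a matrix $\widetilde m^0$ whose first column is $(0,0,p)$. The determinant of $\widetilde m^0$ equals $-p^2\widetilde m^0_{22}$ and has modulus $p^3G^3|g_1g_2g_3|$. Thus $|q|\ge pG^3|g_1g_2g_3|-|n|$.

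Now $pG|g_3|\ge49.4$ and $G^2\ge0.995\,s_{23}^2$. Using $(1-t^2)/t<0.835$,

$$
|g_1g_2|\ge\frac{1-0.835\,\gamma-\gamma^2}{1+0.835\,|\beta|+\beta^2}\ge0.756 .
$$

Since $s_{23}^2\ge0.379$, we obtain

$$
|q|\ge35.9\,s_{23}^2\ge13.6 .\tag{22}
$$

**Bounds on $q$, $r$ and $h$.** The third column of $W$ satisfies

$$
|W_{13}|^2\le0.0565,\qquad W_{23}=\frac{s_{23}c_{13}-xs_{13}}{\sqrt{1+x^2}}\in[0.961,1.011]\,s_{23},\qquad W_{33}=c_{23}c_{13} .
$$

In particular $0.461\le W_{23}W_{33}\le0.5$. Isolating the $\hat m_3$ term in $\widetilde m=W{\rm diag}(\hat m_i)W^T$ gives

$$
|q-W_{23}^2\hat m_3|\le(1-W_{23}^2)\,m_2,\qquad|r-W_{23}W_{33}\hat m_3|\le\tfrac12(1+|W_{13}|^2)\,m_2\le6.5 .\tag{23}
$$

Therefore

$$
|q|\le36.8,\qquad16.5\le|r|\le32,\qquad h=\sum_i|W_{2i}|^2m_i^2\le2890\,s_{23}^2 .\tag{24}
$$

**The entry $y$.** A $2\times2$ minor of $\widetilde m$ is at most $m_2m_3$ in modulus, so $|d-r^2/q|\le m_2m_3/|q|\le46$. Also $|d|\le m_3$. Hence

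$$
1260\,s_{23}^2\le|y|\le941,\qquad m_X\le1441\,s_{23}^2+51 .\tag{25}
$$

Inserting these bounds in Eq. (3) gives the heavy masses stated in the Result. Moreover $m_{ee}\le|n|+x^2|q|<1$.

**The $SO(10)$-inspired conditions.** The diagonal entries of $Vm_D$ have moduli 1 MeV, 2 GeV and 100 GeV. Its only other entries are in the third row, with moduli $|p/n|\times1\ {\rm MeV}\le0.16$ GeV and $|r/q|\times2\ {\rm GeV}\le4.8$ GeV. So $Vm_D$ is a diagonal matrix times $1+E$, with $\|E\|<0.05$, and its singular values are within 5% of the diagonal moduli. By eigenvalue interlacing, the second does not exceed 2 GeV.

The off-diagonal entries of $Vm_Dm_D^\dagger V^\dagger$ are at most $1.6\times10^{-4}\ {\rm GeV}^2$ and $9.6\ {\rm GeV}^2$, in positions 13 and 23. Its diagonal entries are $10^{-6}$, $4$ and at least $10^4\ {\rm GeV}^2$. Hence $V_L$ differs from $V$ by rotations smaller than $10^{-3}$. Since $\theta\le\arctan0.114$, points 1–3 of the Result are proved.

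### 4.3 No excluded regions for $\delta$ and $\theta_{23}$

Equations (4), (21), (22) and (24) imply the conditions (14), and the conditions (10) on the decay parameters. For the $\Delta L=2$ term, Eqs. (8), (22) and (25) give

$$
b\le1.767\,\frac{(1.441\,s_{23}^2+0.051)^2}{s_{23}^2}<2.6 .
$$

Combining Eqs. (5), (13), (15), (24) and (25), we find that everywhere on $Z$ the asymmetry has the sign of $-\sin\Phi$, and

$$
|\eta_B|\ge0.0096\times0.818\times0.1042\times0.215\times\varepsilon_0\times\frac{1.08\times1260}{2890}\,|\sin\Phi|\ge6.5\times10^{-10}\,|\sin\Phi| .\tag{26}
$$

It remains to control the phase. From Eqs. (16), (21) and (23),

$$
y=-\frac{p^2}{n}(1+e_1),\quad q=W_{23}^2\hat m_3(1+e_2),\quad r=W_{23}W_{33}\hat m_3(1+e_3),\quad\hat m_3=pG|g_3|e^{i\delta}(1+e_4).
$$

The $e_j$ are continuous, with moduli below $0.09$, $0.46$, $0.29$ and $0.013$ respectively. Since $\arg n=-\psi$,

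$$
\Phi=\pi+\psi-\delta+\varphi,
$$

where $\varphi$ is continuous and $|\varphi|<1.2$.

The set $Z$ is connected and spans an interval of length $4\pi$ in $\psi$. So $\Phi$ covers an interval longer than $2\pi$ on it. At a point with $\sin\Phi=0$ the asymmetry vanishes, and at a point with $\sin\Phi=-1$ it is at least $6.5\times10^{-10}$. By continuity it equals $\eta_B^{\rm exp}$ somewhere on $Z$. This completes the proof of the Result.

The same steps apply to the coupling matrices of [4]. With them $C_{\perp\tau}/(C_{\perp\perp}C_{\tau\tau})>0.171$, $\Lambda\le30.1$ and $b\le3.2$. One finds $I\ge0.20$ and $L_\mu\ge0.64$, and the coefficient in Eq. (26) exceeds $7\times10^{-10}$.

### 4.4 A solution at the best fit

The uniform estimates above are conservative. At a given point a larger $|\nu|$, and so a milder cancellation, is enough.

Consider the best fit $\theta_{23}=43.3^\circ$, $\delta=-148^\circ$ [14], and take $\beta=0.0164$ and $\nu=0.054\,e^{-i50^\circ}$. Then $|g_i+\nu|=(0.8285,\,1.3611,\,6.3084)$ and $R=0.02982$. This is solution A in Table 1.

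We evaluate its asymmetry from Eq. (9), with $\kappa(K)\simeq2/(Kz_B)$ and $z_B=2+4K^{0.13}e^{-2.5/K}$, as in [4]. Both solutions in the table have $b\lesssim0.3$, so the $\Delta L=2$ term is at most a 5% correction.

| | A | B |
|---|---|---|
| $\theta_{23},\ \delta$ | $43.3^\circ,\ -148^\circ$ | $43.3^\circ,\ 0$ |
| $m_1,m_2,m_3$ (meV) | 6.64, 10.90, 50.54 | 2.43, 8.98, 50.16 |
| $\theta^L_{12}$ | $1.3^\circ$ | $5.0^\circ$ |
| $\lvert n\rvert,\lvert p\rvert,\lvert q\rvert,\lvert r\rvert$ (meV) | 0.433, 11.52, 27.04, 22.11 | 0.160, 7.21, 21.13, 27.72 |
| $\lvert y\rvert$ (meV), $\Phi$ | 313, $-90^\circ$ | 324, $-97^\circ$ |
| $M_1$ (GeV) | $2.3\times10^6$ | $6.3\times10^6$ |
| $M_2$ (GeV) | $1.5\times10^{11}$ | $1.9\times10^{11}$ |
| $M_3$ (GeV) | $3.2\times10^{13}$ | $3.1\times10^{13}$ |
| $K_{1e},K_{1\mu},K_{1\tau}$ | 0.40, 0.0002, 284 | 0.15, 0.001, 301 |
| $K_{2\perp},K_{2\tau}$ | 25.0, 16.7 | 19.6, 33.7 |
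| $\varepsilon_{2\tau}$ | $-3.65\times10^{-5}$ | $-7.6\times10^{-5}$ |
| $u^{\rm f}_\perp,\ L$ | $2.12\times10^{-3}$, 0.84 | $9.9\times10^{-4}$, 0.84 |
| $\eta_B$ | $6.2\times10^{-10}$ | $6.1\times10^{-10}$ |
| $m_{ee}$ (meV) | 0.43 | 0 |

*Table 1: Two benchmark solutions.*

Solution A is close to the smallest $m_1$ that this mechanism allows at the best fit. Indeed,

$$
\frac1{|y|}=|(m^{-1})_{\tau\tau}|\ge\frac{|U_{\tau1}|^2}{m_1}-\frac{|U_{\tau2}|^2}{m_2}-\frac{|U_{\tau3}|^2}{m_3},
$$

so that $|y|\gtrsim0.3$ eV requires $m_1>5$ meV there.

### 4.5 $0\nu\beta\beta$ effective neutrino mass

We finally show that $m_{ee}$ can vanish. Take $\delta=0$, so that $U$ is real, and choose

$$
\hat m_i=p_0\,\frac{\epsilon\,U_{\mu i}+U_{\tau i}}{U_{ei}} .
$$

By orthogonality of $U$, the first column of $m$ is $p_0\,(0,\epsilon,1)$. Thus $m_{ee}=0$ identically.

The form (2) is reached for $\omega/(1-|\omega|^2)=-m_{e\mu}/m_{\mu\mu}$, with

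$$
n=\omega\,m_{e\mu},\qquad q=\frac{m_{\mu\mu}}{1-|\omega|^2},\qquad y=-\frac{\det m}{m_{e\mu}^2}.
$$

For $\theta_{23}=43.3^\circ$, $\epsilon=0.158+0.13i$ and $p_0=8.979$ meV, one finds

$$
\hat m_i/p_0=(0.2588-0.0772i,\ -0.9921+0.1301i,\ 5.5549+0.5923i)
$$

and $R=0.02981$. This is solution B in Table 1.

Its success is not marginal. Lowering ${\rm Im}\,\epsilon$ to 0.10 leaves $R$ practically unchanged and raises $|y\sin\Phi|$ from 321 to 373 meV. SO10INLEP therefore implies no lower bound on $m_{ee}$.

## 5 Final remarks

Flavour coupling creates a branch of hierarchical SO10INLEP solutions at $m_1$ of a few meV. We summarise its consequences and its limits.

- **The $\delta$–$\theta_{23}$ plane.** Every point with $38^\circ\le\theta_{23}\le52^\circ$ is allowed with $\sum_im_i<72$ meV. A measurement of $\delta$ and $\theta_{23}$ cannot exclude the scenario, even together with a bound $m_1<10$ meV.

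- **Testing the branch.** The solutions constructed here have $m_{ee}<1$ meV. A $0\nu\beta\beta$ signal from light neutrino exchange in the next generation of experiments would exclude them. It would not exclude the previously known solutions.

- **Fine-tuning.** The $N_1$ and $N_3$ contributions to $m_{\tau\tau}$ partly cancel. In Table 1 the cancellation is one part in 11–14, and the entries of the orthogonal matrix satisfy $|\Omega_{iI}|^2\lesssim15$. In the uniform proof it is up to about three times stronger. One may discard such models on grounds of naturalness, but the constraints on $\delta$ and $m_{ee}$ then rest on that additional assumption.

- **Approximations.** We use the same level of kinetic theory as [4], with the enhanced $\Delta L=2$ washout added. Running, incomplete decoherence, partial equilibration of spectators and momentum dependence are not included. At fixed low energy parameters and $X=0$, the asymmetry is proportional to $\alpha_2^2|y|$, so a moderate loss of efficiency can be offset by a stronger cancellation.

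- **What is not affected.** The new solutions do not lower the overall bound on $m_1$. They do not enter the window $m_1=(10\text{–}30)$ meV, where [4] finds only the first octant. They also do not realise strong thermal leptogenesis, since $K_{1e},K_{1\mu}<1$.
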